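# Measuring the Charge of a Bardeen Black Hole from the Last Zoom-Whirl Cycles of an Inspiral without a Flux Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the gravitational waves (GWs) from an extreme-mass-ratio inspiral (EMRI) determine the mass $M$ and magnetic charge $g$ of a Bardeen black hole when radiation reaction is present but unknown. Periodic orbits of increasing whirl number accumulate on a homoclinic orbit, which has a whirl frequency, an instability exponent and a time delay. We parametrize this orbit exactly and prove that these three numbers fix $M$ and $|g|$ uniquely for every Bardeen black hole, including the extremal one. We then show that they can be read from the last radial cycles of an eccentric inspiral, for any Lipschitz force that drives the orbit to plunge. For mass ratio $\epsilon$, four consecutive apoapsis passages give $M$ and $g^2/M^2$ with error $O(\epsilon|\ln\epsilon|^3)$. With timing noise of fixed size $\sigma$, a linear fit achieves $O(\sigma^{2/5}\epsilon^{3/5}|\ln\epsilon|^{11/5})$. Away from the separatrix, by contrast, a small change of the fluxes can remove the effect of the charge on both orbital phases.

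## 1 Introduction

General relativity predicts singularities inside black holes, and regular black holes describe what might replace them. The earliest example is Bardeen's metric [1], later obtained as a magnetic monopole of nonlinear electrodynamics [2]. Its exterior differs from the Schwarzschild geometry through one parameter, $g$.

GW observations [3] offer a way to measure such a parameter. EMRIs are well suited to this task, since the small body completes many strong-field orbits in the band of the Laser Interferometer Space Antenna (LISA) [4]. Its motion can be organized by the periodic orbits $(z,w,v)$ of Levin and Perez-Giz [5]. Circular and periodic Bardeen orbits were studied in Refs. [6,7], and their radiation in Ref. [8].

Huang and He [9] constructed these periodic orbits with an elliptic approximation and compared their strains with detector sensitivity curves. They concluded that sources at 200 Mpc may be detectable and could probe the black hole's properties. They neglected radiation reaction and left open whether $g$ can be recovered from the signal.

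Forecasts that include radiation reaction must assume its form. Deng, Liu and Guo [10] use the quadrupole formula. Tahura, Mahdi and Yagi [11] use a modified Teukolsky equation that omits corrections to the field equations. The metric alone does not fix the fluxes, because the matter supporting it is also perturbed [12]. This is a real obstacle. Frequency shifts can be absorbed into orbital parameters [13], and Alipour et al. [14] found, for a matter halo, that flux changes of about one percent can reproduce both phases of an eccentric inspiral. Inversions that avoid a flux model are known for nearly circular tracks [14,15].

Here we show that the end of an eccentric inspiral removes this degeneracy. The logarithmic growth of the whirl angle near the separatrix is well known [16–19], as is the Schwarzschild homoclinic orbit [20]. Our cycle-by-cycle analysis follows the theory of separatrix crossing [21,22], and we derive the estimates that we need. To our knowledge, the new results are the global uniqueness of the Bardeen parameters given three homoclinic invariants, and their recovery, with error bounds, under an unknown force.

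Section 2 introduces the invariants and their parameter space. Section 3 proves uniqueness. Section 4 includes radiation reaction and noise, and Sec. 5 summarizes the results and their limits. We set $G=c=1$.

## 2 Equations of Motion and the $(K,y)$ Parameter Space

### 2.1 Geodesic Equations and Three Invariants

The Bardeen metric is

$$
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad A=1-\frac{2Mr^2}{(r^2+g^2)^{3/2}}. \tag{1}
$$

It has a horizon when $g^2\le 16M^2/27$ [2]. Let $u=1/r$, let a prime denote $d/d\phi$, and let variables in subscripts denote partial derivatives. An equatorial geodesic with specific energy $E$ and angular momentum $L$ obeys $u'^2+U=E^2/L^2$, with

$$
U=A\left(u^2+\frac1{L^2}\right),\qquad u''=-\tfrac12U_u,\qquad t'=\chi\equiv\frac{\sqrt{u'^2+U}}{u^2A}. \tag{2}
$$

If one radial cycle takes time $T$ and sweeps an angle $\Delta\phi=2\pi(q+1)$, the orbit is periodic when $q=w+v/z$ is rational.

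As $q\to\infty$ at fixed $L$, these orbits approach a homoclinic orbit. It leaves an unstable circular orbit $u_0=1/r_0$ with $E<1$, makes one zoom, and returns. Let $\Omega$ be the angular frequency of the circular orbit, and define

$$
K=\kappa^2=-\tfrac12U_{uu}(u_0),\qquad \Theta=\int_{-\infty}^{\infty}(\Omega\chi-1)\,d\phi . \tag{3}
$$

The integral runs along the homoclinic orbit and converges exponentially. Here $\kappa>0$ is the Lyapunov exponent per radian. The quantity $\Theta/\Omega$ is the time lost in one zoom, relative to circular motion through the same angle.

### 2.2 Characterizing Unstable Circular Orbits in the $(K,y)$ Parameter Space

Define $y=g^2/(r_0^2+g^2)$ and $\mu=1-A(r_0)$. Until the end of Sec. 3 we use units in which $r_0^2+g^2=1$. The circular orbit conditions give

$$
E^2=\frac{2(1-\mu)^2}{2-3\mu(1-y)},\quad L^2=\frac{\mu(1-y)(1-3y)}{2-3\mu(1-y)},\quad K=\frac{3\mu(1-y)^2-1-6y+15y^2}{1-3y}, \tag{4}
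$$

and

$$
\frac{g^2}{M^2}=\frac{4y(1-y)^2}{\mu^2},\qquad (M\Omega)^2=\frac{\mu^3(1-3y)}{8(1-y)^3}. \tag{5}
$$

Positivity of $E^2$ and $L^2$ requires $y<1/3$. The condition $E<1$ is equivalent to $\mu<(1+3y)/2$.

For a black hole, Eq. (5) then implies $27y(1-y)^2<(1+3y)^2$, that is,

$$(3y-1)(9y^2-18y+1)<0.$$

Hence $y<1-2\sqrt2/3<1/17$. Every bound unstable circular orbit of every Bardeen black hole therefore lies in

$$
\mathcal D=\left\{(K,y):\ 0\le y\le\tfrac1{17},\quad 0<K<\tfrac12(1-6y-3y^2)\right\}. \tag{6}
$$

From now on, derivatives in $y$ are taken at fixed $K$. Solving Eq. (4) for $\mu$ gives, on $\mathcal D$,

$$
\frac13<\mu<\frac{1+3y}{2}\le\frac{10}{17},\qquad \mu_y=\frac{8(1-3y)-K(1+3y)}{3(1-y)^3}\le\frac83 . \tag{7}
$$

## 3 Recovering the Black Hole from the Limit of Periodic Orbits

### 3.1 Exact Parametrization of the Homoclinic Orbit

The variable $\xi=(r^2+g^2)^{-1/2}$ makes the metric function polynomial:

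$$A=1-\frac{\mu\xi(1-y\xi^2)}{1-y}.$$

The circular orbit is at $\xi=1$. Substituting Eq. (4) into the radial equation gives

$$
\xi'^2=(1-y\xi^2)^2\left[(1-y\xi^2)\frac{E^2-A}{L^2}-\xi^2A\right]=\left(\frac{1-y\xi^2}{1-y}\right)^2(1-\xi)^2\,\Sigma(\xi), \tag{8}
$$

where

$$
\Sigma=K-(1-\xi)\left(\frac{1-yP_2}{\beta}-2y\right),\qquad \beta=\frac{3(1-y)}{1+K+3y}. \tag{9}
$$

We have introduced $P_2=\xi^2+3\xi+3$, and we also write $P_1=3\xi^2+4\xi$. On $\mathcal D$,

$$
\frac{2}{1+y}<\beta<\frac{3(1-y)}{1+3y},\qquad \beta y\le\frac{12}{85}. \tag{10}
$$

Consequently, for $0\le\xi\le1$,

$$
H\equiv\beta\Sigma_\xi=1-(2\beta+P_1)y\ \ge\ \frac{61/5-P_1}{17}>0 . \tag{11}
$$

We also have $\Sigma(1)=K>0$ and $\Sigma(0)=(2K-1+6y+3y^2)/[3(1-y)]<0$. Thus $\Sigma$ increases through a single root $\xi_1\in(0,1)$, which is the apoapsis.

Put $s=\xi(1+\xi)$, $\gamma=y/(1-y)\le1/16$ and $a=1-\gamma s\ge7/8$. Then

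$$A=1-\mu\xi[1+\gamma(1-\xi^2)]=1-\mu+\mu(1-\xi)a.$$

Along the orbit, $\Omega\chi=(1-\mu)(1-y\xi^2)/[(1-y)\xi^2A]$. Equation (3) becomes

$$
\Theta(K,y)=2\int_{\xi_1}^1\frac{J\,d\xi}{\xi^2\sqrt\Sigma},\qquad J=\frac{1+\xi}{1-y\xi^2}-\frac{\mu a}{A}. \tag{12}
$$

For $y=0$ the integral is elementary. With $\mu=(1+K)/3$ and $\cos^2\alpha=(1-2K)/(1+K)$, $0<\alpha<\pi/2$, it equals

$$
\Theta_{\rm S}(K)=\frac{2}{\sqrt\mu}\left[(1-\mu)\frac{\alpha+\sin\alpha\cos\alpha}{\cos^3\alpha}+\frac{2(1-\mu^2)\alpha}{\cos\alpha}-\sqrt2\,\mu^2\operatorname{artanh}\frac{\sin\alpha}{\sqrt2}\right]. \tag{13}
$$

This Schwarzschild value is implicit in Refs. [19,20].

### 3.2 Bounds on the Delay Integrand

We now establish that, on $\mathcal D$ and for $0\le\xi\le1$,

$$
J>0,\qquad \xi J_\xi\le J,\qquad -J_y\le\frac{7J}{(1-y)(1-yP_1)} . \tag{14}
$$

We start with the second inequality. The first term of $J$ satisfies

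$$
(1-\xi\partial_\xi)\frac{1+\xi}{1-y\xi^2}=\frac{1-3y\xi^2-2y\xi^3}{(1-y\xi^2)^2}\ge\frac{12}{17}.
$$

For the other term, note that $a-\xi a_\xi=1+\gamma\xi^2\le17/16$ and $-\xi A_\xi=1-A-2\gamma\mu\xi^3\ge\frac78(1-A)$. Using $(7/8)^2>3/4$,

$$
(1-\xi\partial_\xi)\frac{\mu a}{A}\le\mu\,\frac{29A-12}{16A^2}\le\frac{841}{768}\,\mu<\frac{11}{17}.
$$

Subtraction gives $\xi J_\xi\le J$.

For the remaining inequalities, differentiation and Eq. (7) give

$$
-J_y=\frac{\mu_ya-(1+\gamma)^2\mu(1-\mu)s}{A^2}-\frac{\xi s}{(1-y\xi^2)^2}\le\frac{\mathcal N}{A^2}-\xi s, \tag{15}
$$

where $\mathcal N=8a/3-(1+\gamma)^2\mu(1-\mu)s$.

Regard $\mu\in[1/3,(1+3y)/2]$ as an independent variable. Since $\mathcal N>1$, $\mathcal N_\mu\ge-\xi$, $A_\mu\le-\xi$ and $0<A\le1$, the ratio $\mathcal N/A^2$ is nondecreasing in $\mu$. Also $J_\mu=-a/A^2<0$. It therefore suffices to compare $J$ with the right side of Eq. (15) at $\mu=(1+3y)/2$.

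At this value, $(1+\gamma)^2\mu(1-\mu)\ge1/4$ and $\mu\gamma\le5y/8$. Hence

$$
\mathcal N\le\left(\frac83-\frac s4\right)(1-ys),\qquad \left(1-\frac\xi2\right)(1-3y\xi)\le A\le\frac{2-\xi-3y\xi}{2}. \tag{16}
$$

Let $Q=1+\xi-\xi^2\ge1$. Then

$$
2AJ=\frac{2(1+\xi)}{1-y\xi^2}-(1+3y)(1+s)\ge(1-3y)Q-2y\xi^2(2-\xi).
$$

Because $2\xi(2-\xi)^2\le64/27<42/17\le3(1-3y)Q$, the last expression is at least $(1-3y)Q(2-\xi-3y\xi)/(2-\xi)$. The upper bound on $A$ now yields

$$
J\ge\frac{(1-3y)Q}{2-\xi}>0. \tag{17}
$$

Next, we use the identity

$$
\begin{aligned}
&(1-3y\xi)^2[1-y\xi(5\xi-2)]-(1-ys)(1-yP_1)\\
&\qquad=y\xi\left\{1-\xi+y\xi\left[23\xi-7-3\xi^2-9y\xi(5\xi-2)\right]\right\}.
\end{aligned}
$$

Its right side is nonnegative, since the last square bracket is at least $-7(1-\xi)$. Together with Eq. (16) and $P_1\le7$, this gives

$$
(1-yP_1)\left(\frac{\mathcal N}{A^2}-\xi s\right)\le\frac{(32/3-s)[1-y\xi(5\xi-2)]}{(2-\xi)^2}-(1-7y)\xi s .
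$$

By Eq. (17) and $(1-3y)/(1-y)\ge1-17y/8$, the last inequality in Eq. (14) follows if

$$
\Pi(y)=7\left(1-\tfrac{17}8y\right)Q(2-\xi)+(1-7y)\xi s(2-\xi)^2-\left(\tfrac{32}3-s\right)[1-y\xi(5\xi-2)]
$$

is nonnegative. This function is affine in $y$, and its endpoint values are

$$
\begin{aligned}
\Pi(0)&=\tfrac13+(1-\xi)(3+11\xi-5\xi^2+2\xi^3-\xi^4),\\
17\,\Pi(\tfrac1{17})&=\tfrac83+\tfrac18Q(2-\xi)+(1-\xi)\left(24+\tfrac{371}3\xi-76\xi^2+25\xi^3-10\xi^4\right).
\end{aligned}
$$

Both are positive on $[0,1]$, which proves Eq. (14).

### 3.3 Monotonicity of the Delay and Uniqueness of $M$ and $g$

By Eq. (11), we may integrate over $\Sigma$ in place of $\xi$. The limits then do not depend on $y$:

$$
\Theta=2\int_0^K\frac{F\,d\Sigma}{\sqrt\Sigma},\qquad F=\frac{J}{\xi^2\Sigma_\xi}>0 .
$$

Define $W(P)=P-1+\beta[1+(P-2)y]$. Equation (9) gives

$$
\Sigma_y=\frac{(1-\xi)W(P_2)}{\beta(1-y)},\qquad \Sigma_{\xi y}=-\frac{W(P_1)}{\beta(1-y)} .
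$$

At fixed $\Sigma$ we have $d\xi/dy=-\Sigma_y/\Sigma_\xi$. Therefore $d\ln F/dy=\mathcal G/[(1-y)H]$, where

$$
\mathcal G=(1-y)H\frac{J_y}{J}+W(P_1)+(1-\xi)W(P_2)\left[\frac2\xi-\frac{J_\xi}{J}-\frac{y(6\xi+4)}{H}\right]. \tag{18}
$$

By Eq. (14), the first term is at least $-7+14\beta y$. By Eq. (10), the first two terms together are then at least

$$
P_1-8+\beta[1+(P_1+12)y]\ge P_1-6+\frac{17y}{9}(P_1+11).
$$

Equation (10) also gives $P_2+1\le W(P_2)\le P_2+11/5$. Using $J_\xi/J\le1/\xi$ and Eq. (11), we obtain

$$
\mathcal G\ge\mathcal G_0+17y\left[\frac{P_1+11}{9}-\frac{(1-\xi)(P_2+11/5)(6\xi+4)}{61/5-P_1}\right], \tag{19}
$$

with $\mathcal G_0=2\xi^2+2\xi-7+4/\xi$.

The last fraction in Eq. (19) is less than $21/8$. After clearing the denominator, this is the positivity of

$$
\tfrac{449}{40}-\tfrac{329}{10}\xi+\tfrac{533}{40}\xi^2+16\xi^3+6\xi^4 .
$$

At $\xi=1/2$ this polynomial has value $0.48125$ and slope $-4.575$. Its second derivative is at least $26.65$ on $[0,1]$, so it exceeds $0.48-4.575^2/53.3>0$ there.

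The tangent bounds $4/\xi\ge10-25\xi/4$ and $\xi^2\ge8\xi/5-16/25$ give

$$
\mathcal G_0\ge0.67,\qquad \mathcal G_0+\frac{P_1+11}{9}\ge2.655=\frac{21}{8}+0.03 .
$$

Hence $\mathcal G\ge0.67(1-17y)+0.03(17y)$. Since $0<(1-y)H\le1$, the same lower bound holds for $d\ln F/dy$, and so for the logarithmic derivative of $\Theta$.

**Result 1.** *Throughout $\mathcal D$,*

$$
\frac{\partial\ln\Theta}{\partial y}\ge0.67(1-17y)+0.03(17y)>0 . \tag{20}
$$

*The invariants $(\Omega,K,\Theta)$ determine $M$, $|g|$ and $r_0$ uniquely. On compact parameter sets, $M$ and $g^2$ are Lipschitz functions of the invariants. Moreover,*

$$
\frac{g^2}{M^2}\le103\,\ln\frac{\Theta}{\Theta_{\rm S}(K)}, \tag{21}
$$

*and $\Theta=\Theta_{\rm S}(K)$ if and only if $g=0$.*

Indeed, at fixed $K$ the allowed values of $y$ form an interval starting at zero. Equation (20) thus fixes $y$, and Eqs. (4) and (5) give $\mu$, $g^2/M^2$ and $M$. The map to the invariants is smooth and injective with nonzero Jacobian, which gives the Lipschitz property. Finally, integrating Eq. (20) gives $\ln(\Theta/\Theta_{\rm S})\ge0.35y$, while Eqs. (5) and (7) give $g^2/M^2\le36y$.

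## 4 Gravitational Waves from the Inspiral

In the waveform model of Ref. [9], the polarizations seen at inclination $\iota\ne\pi/2$ satisfy

$$
\frac{h_+}{1+\cos^2\iota}+\frac{ih_\times}{2\cos\iota}\propto\frac{e^{2i\phi}}{r}.
$$

The minima of the modulus mark the apoapses, and the argument gives the azimuth up to a constant. We take the apoapsis times and azimuths as our data. They do not involve the distance or the amplitude normalization. As usual, $M$ denotes the redshifted mass.

### 4.1 Degeneracy Away from the Separatrix

The line frequencies of one periodic orbit with $q>0$ cannot reveal the charge. At fixed eccentricity, the Schwarzschild value of $q$ covers $(0,\infty)$. We can therefore match $q$ and then match $T$ by rescaling the mass. Both orbital frequencies, and all their harmonics, then coincide.

An adiabatic inspiral segment has a similar degeneracy. Let $\mathcal F_g$ map $(E,L)$ to the radial and azimuthal frequencies at fixed $M$. Consider a compact $C^1$ Schwarzschild track $c_0(t)$ of eccentric bound orbits, avoiding the separatrix and the curve where $d\mathcal F_0$ is singular [23]. The map $\mathcal F_g$ is smooth in $g^2$. For small $g$, the implicit function theorem therefore gives a track $c_g(t)$ with

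$$\mathcal F_g(c_g(t))=\mathcal F_0(c_0(t)),\qquad \|c_g-c_0\|_{C^1}=O(g^2/M^2).$$

Both phases agree exactly, although the fluxes change only by a relative amount $O(g^2/M^2)$. This is the mechanism discussed in Ref. [14].

### 4.2 The Last Cycles under an Unknown Force

We now use units $M=1$. Let $\epsilon=m/M$ be the mass ratio and $\ell=\ln(1/\epsilon)$. We add a general force in the orbital plane:

$$
u''=-\tfrac12U_u+\epsilon(f_1+\rho_1),\qquad L'=\epsilon(f_2+\rho_2),\qquad t'=\chi . \tag{22}
$$

The functions $f_i(u,u',L)$ are unknown, but bounded and Lipschitz near the homoclinic orbits. They may contain conservative as well as dissipative terms. The remainders $\rho_i$ are arbitrary measurable functions with $|\rho_i|\le\nu$, and may depend on the past history. A local force has $\nu=0$.

The depth of the orbit below the potential barrier is

$$\delta=U(u_0(L),L)-U(u,L)-u'^2.$$

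Its first-order loss along the homoclinic orbit is $\epsilon D(L)$, where

$$
D(L)=\int_{-\infty}^\infty\left\{2u'f_1+[U_L(u,L)-U_L(u_0,L)]f_2\right\}d\phi . \tag{23}
$$

We make three assumptions.

1. The angular momentum stays in a compact interval $I$, strictly between its values at the innermost stable and marginally bound circular orbits.
2. The force drives the orbit toward the separatrix: $D\ge D_0>0$ on $I$.
3. The orbit starts at an apoapsis with a small fixed value $\delta=\delta_0>0$ and ends in a plunge, as defined below.

Both $\epsilon$ and $\nu$ are taken sufficiently small. Constants depend only on $D_0$, the bounds on $f_i$ and their Lipschitz constants, and a compact set of black hole and orbital parameters.

**Passage near the circular orbit.** Since $u_0$ is a nondegenerate maximum of $U$, there is a smooth local coordinate $x(u,L)$ with $x^2=U(u_0,L)-U(u,L)$ and $x>0$ for $u<u_0$. Put $k=-x_u$, which equals $\kappa$ at $x=0$. Define

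$$X=x+u',\qquad Y=x-u',\qquad d\psi=k\,d\phi.$$

Then $\delta=XY$, and

$$
\frac{dX}{d\psi}=-X+\epsilon F^X,\qquad \frac{dY}{d\psi}=Y+\epsilon F^Y,\qquad \frac{dL}{d\psi}=O(\epsilon), \tag{24}
$$

where $F^{X,Y}=(x_Lf_2\pm f_1)/k+O(\nu)$.

Fix a small box $|X|,|Y|\le b$, and take $\delta_0\ll b^2$. A passage enters at $X=b$ and lasts for $0\le\psi\le\Psi$. It leaves either at $Y=b$, starting another zoom, or at $Y=-b$, which we call the plunge. Variation of constants gives, uniformly in $\Psi$,

$$
X=be^{-\psi}+O(\epsilon),\qquad Y=\pm be^{\psi-\Psi}+O(\epsilon). \tag{25}
$$

With $\varpi=b^2e^{-\Psi}$, it also gives the exact relations

$$
\delta_{\rm in}=\pm\varpi-\epsilon b\int_0^\Psi e^{-\psi}F^Yd\psi,\qquad \delta_{\rm out}=\varpi+\epsilon b\int_0^\Psi e^{\psi-\Psi}F^Xd\psi .
$$

The second relation refers to an exit at $Y=b$.

In the first integral, $(X,Y,L)$ differs from $(be^{-\psi},0,L_{\rm in})$ by $O(\epsilon(1+\psi)+e^{\psi-\Psi})$. The corresponding estimate, counted from the exit, holds in the second. The Lipschitz property therefore yields

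$$
\delta_{\rm in}=\pm\varpi+\epsilon D_1(L_{\rm in})+O(\epsilon R),\qquad \delta_{\rm out}=\varpi-\epsilon D_2(L_{\rm out})+O(\epsilon R), \tag{26}
$$

where $R=\epsilon+\nu+\varpi(1+\Psi)$. Here $D_1$ and $D_2$ are the parts of Eq. (23) on the incoming and outgoing arcs inside the box.

**The map between passages.** The arc outside the box covers a bounded angle. By Gronwall's inequality it stays within $O(\epsilon+|\delta_{\rm out}|)$ of the homoclinic orbit. It changes $L$ by $O(\epsilon)$ and lowers $\delta$ by $\epsilon(D-D_1-D_2)+O(\epsilon R)$. Hence

$$
\pm\varpi_{\rm next}=\varpi-\epsilon D(L_{\rm out})+O\big(\epsilon(R+R_{\rm next})\big). \tag{27}
$$

For small $\delta_0$, $\nu$ and $\epsilon$, the error is below $\epsilon D_0/2$. Thus $\varpi$ decreases by an amount of order $\epsilon$ per cycle, and there are of order $1/\epsilon$ cycles.

Number the complete apoapsis-to-apoapsis cycles backward, with $n=0$ the last. Let $L_*$ be the angular momentum on entry to its passage. Equation (27) with the minus sign gives $0<\varpi_0=O(\epsilon)$. With the plus sign, it shows that $\varpi_n$ is bounded above and below by multiples of $n\epsilon$ for $n\ge1$.

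For $1\le n\le\epsilon^{-1/2}$, it follows that

$$\Psi_n=O(\ell),\qquad L-L_*=O(\epsilon n\ell),\qquad R_n=O(\epsilon n\ell+\nu).$$

Summing Eq. (27), we find

$$
\varpi_n=\epsilon D(L_*)(n+\theta)\left[1+O(\epsilon n\ell+\nu)\right],\qquad 0<\theta\equiv\frac{\varpi_0}{\epsilon D(L_*)}=O(1). \tag{28}
$$

**Angle and duration of a cycle.** The angle and time spent in the box are $\int Z\,d\psi$, with $Z=1/k$ and $Z=\chi/k$ respectively. Both functions are smooth, so

$$
Z(X,Y,L)=Z(X,0,L)+Z(0,Y,L)-Z(0,0,L)+O(|XY|).
$$

On cycle $n$ we have $XY=O(\epsilon n)$. We insert Eq. (25), replace $L$ by $L_*$, and extend the two exponentially convergent integrals to infinity. Each step costs at most $O(\epsilon n\ell^2)$. Adding the outer arcs gives

$$
\Delta\phi_n=\frac{\Psi_n}{\kappa}+c_\phi+O(\epsilon n\ell^2),\qquad T_n=\frac{\Psi_n}{\kappa\Omega}+c_t+O(\epsilon n\ell^2).
$$

The constants $c_\phi$ and $c_t$ are the subtracted integrals along the unperturbed homoclinic orbit. By Eq. (3), $\Omega c_t-c_\phi=\Theta$. Substituting $\Psi_n=\ln(b^2/\varpi_n)$ and Eq. (28) proves the following.

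**Result 2.** *Under assumptions 1–3, for $1\le n\le\epsilon^{-1/2}$,*

$$
\Delta\phi_n=C_*-\frac1\kappa\ln(n+\theta)+O(\epsilon n\ell^2+\nu), \tag{29}
$$

$$
\Omega T_n-\Delta\phi_n=\Theta+O(\epsilon n\ell^2). \tag{30}
$$

*Here $\Omega$, $\kappa$ and $\Theta$ are the geodesic invariants at $L_*$, and $C_*=O(\ell)$.*

Apart from selecting $L_*$, the force enters the leading terms only through $C_*$ and $\theta$. The derivation holds for any smooth $A(r)$ with such homoclinic orbits. The relation $\Theta=\Theta_{\rm S}(K)$ is therefore a null test of the Schwarzschild metric that needs no flux model.

### 4.3 Measuring the Mass and the Charge

Let $(t_n,\phi_n)$ be the apoapsis that ends cycle $n$. Then $T_n=t_n-t_{n+1}$ and $\Delta\phi_n=\phi_n-\phi_{n+1}$.

**Exact data.** From the apoapses $n=1,\dots,4$, form $d_1=\Delta\phi_1-\Delta\phi_2$ and $d_2=\Delta\phi_2-\Delta\phi_3$. Define the estimates by

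$$
e^{-\hat\kappa d_1}+e^{\hat\kappa d_2}=2,\qquad \hat\Omega=\frac{\Delta\phi_1-\Delta\phi_3}{T_1-T_3},\qquad \hat\Theta=\hat\Omega T_1-\Delta\phi_1 . \tag{31}
$$

Without the error term in Eq. (29), $\hat\kappa=\kappa$ solves the first equation, because $(1+\theta)+(3+\theta)=2(2+\theta)$. The left side is convex in $\hat\kappa$, equals 2 at zero, and has slope $d_2-d_1<0$ there. The positive root is therefore unique and simple, uniformly for bounded $\theta$.

It follows that $\hat\kappa-\kappa=O(\epsilon\ell^2+\nu)$. The difference $T_1-T_3$ is bounded away from zero, and $T_1=O(\ell)$. Equation (30) then gives $\hat\Omega-\Omega=O(\epsilon\ell^2)$ and $\hat\Theta-\Theta=O(\epsilon\ell^3)$.

**Noisy data.** Suppose that $\phi_n$ and $t_n/M$ have measurement errors of zero mean and variance at most $\sigma^2$, uncorrelated between different $n$.

Summing Eq. (29) produces $\ln\Gamma(n+\theta)$. For $N\le n\le2N\le\epsilon^{-1/2}$, Stirling's formula and Eq. (30) give

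$$
\begin{aligned}
\phi_n&=a_1n\ln\frac nN+a_2n+a_3\ln\frac nN+a_4+O(\epsilon N^2\ell^2+\nu N+N^{-1}),\\
\Omega t_n&=\phi_n-n\Theta+\text{const}+O(\epsilon N^2\ell^2).
\end{aligned} \tag{32}
$$

Here $a_1=1/\kappa$ and $a_2=O(\ell)$.

Fit $\phi_n$ and $t_n$ by least squares to these four basis functions. Call the fitted coefficients $\hat a_j$ and $\hat b_j$, and set

$$
\hat\kappa=1/\hat a_1,\qquad \hat\Omega=\hat a_1/\hat b_1,\qquad \hat\Theta=\hat a_2-\hat\Omega\hat b_2 . \tag{33}
$$

The functions $\zeta\ln\zeta$, $\zeta$, $\ln\zeta$ and $1$ are linearly independent for $\zeta=n/N\in[1,2]$. Their discrete Gram matrix, divided by $N$, therefore has a bounded inverse for large $N$. The first two fitted coefficients are thus sums of the data with weights $O(N^{-2})$. Their root-mean-square errors are $O(\mathcal E)$, where

$$
\mathcal E=\sigma N^{-3/2}+\epsilon N\ell^2+\nu+N^{-2}. \tag{34}
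$$

By Chebyshev's inequality, the estimates (33) have errors $O(\ell\mathcal E)$ in probability, provided $\ell\mathcal E\to0$.

With either method, we choose the parameters in the given compact set whose invariants are closest to the estimated ones. The Lipschitz inversion of Result 1 then gives our main result.

**Result 3.** *Consider an inspiral into a Bardeen black hole with $0\le g^2\le16M^2/27$, under any force satisfying the assumptions of Sec. 4.2. The estimators (31) and (33) use no model of that force. The error*

$$
\frac{|\hat M-M|}{M}+\left|\frac{\hat g^2}{\hat M^2}-\frac{g^2}{M^2}\right|
$$

*is $O(\epsilon\ell^3+\nu)$ for four exact apoapses, and $O(\ell\mathcal E)$ in probability for noisy data with $\ell\mathcal E\to0$. For $\nu=0$ and $(\epsilon\ell^2)^{1/6}\le\sigma\le1$, the choice $N\simeq[\sigma/(\epsilon\ell^2)]^{2/5}$ gives an error*

$$
O\big(\sigma^{2/5}\epsilon^{3/5}\ell^{11/5}\big). \tag{35}
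$$

The last choice balances the first two terms of Eq. (34), and the lower bound on $\sigma$ makes $N^{-2}$ no larger than either.

In particular, if $g^2/M^2\gg\epsilon\ell^3+\nu$, no Schwarzschild inspiral in the same class can reproduce these four apoapses. This holds whatever its force and central mass. The degeneracy of Sec. 4.1 cannot be continued to the plunge.

### 4.4 Detection Prospects

The noise model above treats individual cycles as resolved. A quadrupole estimate indicates when this is reasonable. During a whirl, the signal has frequency $\Omega/\pi$ and amplitude $4mr_0^2\Omega^2/D_L$ at luminosity distance $D_L$. The orientation-averaged signal-to-noise ratio (SNR) of one revolution is then

$$
{\rm SNR}^2\simeq\frac{128\pi}{5}\,\frac{m^2r_0^4\Omega^3}{D_L^2\,S_n(\Omega/\pi)}, \tag{36}
$$

where $S_n$ is the LISA sensitivity of Ref. [4].

Take the values $m=10M_\odot$, $M=10^6M_\odot$ and $D_L=200$ Mpc used in Ref. [9]. For a Schwarzschild homoclinic orbit of eccentricity $3/4$, the frequency is 7.3 mHz and $S_n\simeq1.4\times10^{-40}\,{\rm Hz}^{-1}$. Equation (36) gives an SNR near 3 per revolution, and each late cycle contains several revolutions.

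Since $\Omega\propto1/M$, this estimate depends on the central mass, unlike the spectra reported in Ref. [9]. It motivates the noise model but is not used in the proofs.

## 5 Summary and Outlook

We have shown that the timing of the GW signal from an eccentric EMRI identifies a Bardeen black hole even when radiation reaction is unknown. Reference [9] suggested that periodic orbits could probe the charge, and existing dephasing forecasts require a flux model. Our results establish the measurement without one:

(i) The three invariants of a homoclinic orbit determine $M$ and $|g|$ uniquely over the whole black hole range, with the explicit bound (21).

(ii) The last cycles obey Eqs. (29) and (30) for every admissible force. The derivation uses the forced equations of motion and does not assume adiabatic evolution.

(iii) For local forces, explicit estimators recover $g^2/M^2$ with error of order $\epsilon$ from exact data and $\epsilon^{3/5}$ from noisy data, up to logarithms.

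These results have limits. The black hole is nonrotating, and three invariants cannot in general separate charge from spin as well. The constants in Result 3 have not been evaluated and are not uniform as the eccentricity approaches 0 or 1. We therefore claim no numerical LISA bound stronger than those that assume a flux, and we have not shown that the exponent $3/5$ is optimal. The nonlocal part of the self-force enters through $\nu$, which we have not estimated. The timing errors are modeled rather than derived from a detector likelihood.

The natural next steps are to evaluate these constants for realistic signals and to seek a fourth invariant that separates charge from spin.

## References

[1] J. M. Bardeen, in *Proceedings of GR5* (Tbilisi, 1968).

[2] E. Ayón-Beato, A. García, Phys. Lett. B **493**, 149 (2000).

[3] B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016).

[4] T. Robson, N. J. Cornish, C. Liu, Class. Quantum Grav. **36**, 105011 (2019).

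[5] J. Levin, G. Perez-Giz, Phys. Rev. D **77**, 103005 (2008).

[6] Z. Stuchlík, J. Schee, Int. J. Mod. Phys. D **24**, 1550020 (2015).

[7] B. Gao, X.-M. Deng, Ann. Phys. **418**, 168194 (2020).

[8] R. Agrawal, A. Kar, S. Jana, S. Kar, arXiv:2602.20745.

[9] L. Huang, X. He, arXiv:2610.19521.

[10] Y. Deng, J.-Z. Liu, W.-D. Guo, arXiv:2609.16685.

[11] S. Tahura, A. Mahdi, K. Yagi, arXiv:2612.19587.

[12] C. Moreno, O. Sarbach, Phys. Rev. D **67**, 024028 (2003).

[13] K. Glampedakis, S. Babak, Class. Quantum Grav. **23**, 4167 (2006).

[14] M. R. Alipour, S. Noori Gashti, M. A. S. Afshar, B. Pourhassan, arXiv:2607.24144.

[15] F. D. Ryan, Phys. Rev. D **52**, 5707 (1995).

[16] C. Cutler, D. Kennefick, E. Poisson, Phys. Rev. D **50**, 3816 (1994).

[17] K. Glampedakis, D. Kennefick, Phys. Rev. D **66**, 044002 (2002).

[18] C. Gundlach, S. Akcay, L. Barack, A. Nagar, Phys. Rev. D **86**, 084022 (2012).

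[19] G. Lhost, G. Compère, arXiv:2412.04249.

[20] J. Levin, G. Perez-Giz, Phys. Rev. D **79**, 124013 (2009).

[21] J. R. Cary, D. F. Escande, J. L. Tennyson, Phys. Rev. A **34**, 4256 (1986).

[22] A. Neishtadt, arXiv:2306.05765.

[23] N. Warburton, L. Barack, N. Sago, Phys. Rev. D **87**, 084012 (2013).
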